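# A-hypergeometric series from balanced weights: a one-parameter Frobenius formula and the optimal rank bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for all logarithmic series solutions of an arbitrary $A$-hypergeometric system. The solutions correspond bijectively to balanced weights on part of a regular triangulation, and each is an explicit one-parameter limit of classical $\Gamma$-series. This gives a fundamental system for every exponent, and the exact support and logarithmic degrees of every solution. As an application we prove
$$\operatorname{rank}H_A(\beta)\le\binom{d-1}{\lfloor (d-1)/2\rfloor}\operatorname{vol}(A)$$
for all pointed $A$ of rank $d\ge3$, and show that the constant is optimal for every such $d$.

## 1. Introduction

Let $A=(a_1,\dots,a_n)$ be an integer $d\times n$ matrix of rank $d$, let $L=\ker_{\mathbb Z}A$, and let $\beta\in\mathbb C^d$. The system $H_A(\beta)$ is generated by the operators
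$$\partial^{\ell_+}-\partial^{\ell_-}\quad(\ell\in L),\qquad \sum_j a_{ij}x_j\partial_j-\beta_i\quad(1\le i\le d).$$
After a change of coordinates we assume $\mathbb ZA=\mathbb Z^d$. We call $A$ *pointed* if some linear form is positive on all columns, and *homogeneous* if some linear form equals $1$ on all columns. Let $\operatorname{vol}(A)$ be $d!$ times the Euclidean volume of $\operatorname{conv}(0,a_1,\dots,a_n)$. We write $\mathbb N=\{0,1,2,\dots\}$.

### Previous results

For homogeneous $A$, Okuyama and Saito [OS2, Theorem 4.4] construct a fundamental system of series solutions with a given exponent by perturbing that exponent along $L$. They assume an equality of ideals, $P_{\mathcal N}=m(s)P_B$. The best subsequent results are the following.

- In [OS3] they remove this hypothesis by perturbing in $n$ variables. The admissible differential operators are described as orthogonal complements of polynomial ideals.
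- Nakano [Nak1, Nak2] shows that perturbation along $L$ can miss solutions, and computes the codimension of their span.
- Nagamine [Nag] describes leading logarithmic coefficients at a fixed fake exponent through Artinian quotients and Hilbert series.
- Okuyama [Ok] treats arbitrary $A$. He identifies the series solutions with the dual of a finite-length module given by generators and relations, and detects exponents by kernel and colon-ideal tests.

On the number of solutions, the general bound for homogeneous $A$ is $\operatorname{rank}H_A(\beta)\le4^d\operatorname{vol}(A)$ [SST, Corollary 4.1.2]. Its authors expected it to be far from optimal. Fernández-Fernández [Fe] showed that rank/vol can grow exponentially in $d$. Berkesch and Fernández-Fernández found the optimal constant $d-1$ for the special class of "simple" parameters [BF1], and proved the sharp inequality rank/vol $<2$ for $d=3$ [BF2].

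### What is new

The descriptions in [OS3, Ok] leave an inverse system to be computed. We solve it in closed form in terms of weights on a triangulation. This gives:

1. a formula for all series solutions that uses one perturbation variable, for every $A$ and $\beta$ (Theorem A);
2. the exact support of each solution and the logarithmic degree of every term, with the sharp bound $d-1$ for pointed $A$ (Theorem A, Corollary C);
3. a combinatorial fundamental system for each exponent, which replaces [OS2, Theorem 4.4] with no hypothesis (Theorem B);
4. the optimal bound for rank/vol in every dimension $d\ge3$, and the optimal leading constant for homogeneous $A$ (Theorem D).

Several ingredients come from elsewhere. The $\Gamma$-series are those of [GZK]. Their use with Stanley–Reisner rings in special situations goes back to Hosono–Lian–Yau and Stienstra; see [St, BH]. Balanced weights are a relative form of Minkowski weights [FS] and linear stresses [Lee]. The functional in Lemma 4 is modelled on the localization formula for piecewise polynomials [Br]. The coefficient comparison in Proposition 3 is in substance that of [OS3, §4] and [Ok]; we include a short proof.

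## 2. Statement of the results

Fix $w\in\mathbb R^n$ that is *generic*, meaning $w\cdot\ell\ne0$ for all $0\ne\ell\in L$.

**Series.** A *class* is a coset $\gamma=v+L\subset\mathbb C^n$ with $Av=\beta$. It is totally ordered by $u\preceq u'\iff w\cdot(u'-u)\ge0$. Let $\mathcal S_\gamma$ be the space of formal solutions
$$\phi=\sum_{u\in\gamma}x^u r_u(\log x),\qquad r_u\text{ polynomials},$$
for which $w\cdot(u-v)$ is bounded below on the *support* $\{u:r_u\ne0\}$. The space of series solutions in the direction $w$ is $\mathcal S=\bigoplus_\gamma\mathcal S_\gamma$.

The least element of the support of a nonzero $\phi\in\mathcal S_\gamma$ is its *exponent*, and the corresponding term is its *starting term*. The least element exists by Theorem A and Lemma 1.

**The triangulation.** For $\sigma\subseteq\{1,\dots,n\}$, let $A_\sigma$ be the corresponding submatrix and put
$$Q_\sigma=\{z\in(\mathbb R^d)^*: z(a_j)\le w_j\text{ for all }j,\text{ with equality for }j\in\sigma\}.$$
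Let $\Delta=\{\sigma:Q_\sigma\neq\emptyset\}$. By genericity, the columns in each face of $\Delta$ are linearly independent. The maximal faces, called *facets*, have $d$ elements. Each facet $F$ corresponds to a vertex $z_F$ of $Q_\emptyset$.

If $Q_\emptyset\ne\emptyset$, as holds for pointed $A$, then $\Delta$ is the regular triangulation of the cone $C=\mathbb R_{\ge0}A$ defined by $w$.

For $u\in\mathbb C^n$ put $\nu(u)=\{j:u_j\notin\mathbb N\}$. For a class $\gamma$, the set $\tau=\tau_\gamma=\{j:u_j\notin\mathbb Z\}$ does not depend on $u\in\gamma$. Define
$$\gamma_\sigma=\{u\in\gamma:\nu(u)\subseteq\sigma\},\qquad \Delta_\gamma=\{\sigma\in\Delta:\gamma_\sigma\ne\emptyset\}.$$
The set $\Delta_\gamma$ is upward closed in $\Delta$, and all its members contain $\tau$. For $\sigma\in\Delta_\gamma$, let $v_\sigma$ be the least element of $\gamma_\sigma$, which exists by Lemma 1.

**Balanced weights.** A function $c:\Delta_\gamma\to\mathbb C$, extended by zero to all other sets, is *balanced* if
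$$\sum_{j\notin\rho}c(\rho\cup j)\,a_j\in\operatorname{span}_{\mathbb C}A_\rho\qquad\text{for every }\rho\in\Delta_\gamma. \tag{1}$$
The balanced weights form a space $\mathcal B_\gamma=\bigoplus_k\mathcal B_\gamma^k$, where weights of *degree* $k$ are supported on faces with $k$ elements.

**Perturbation vectors.** Fix linear forms $\eta_1,\dots,\eta_d$ on $\mathbb Q^d$ such that
$$\det(\eta_i(a_j))_{i\le|\sigma|,\ j\in\sigma}\ne0\qquad\text{for all }\sigma\in\Delta.$$
A generic choice works. Put $y_\emptyset=0$. For a face $\sigma$ with $k\ge1$ elements, let $y_\sigma\in\mathbb Q^n$ be the vector supported in $\sigma$ with
$$\eta_1(Ay_\sigma)=\dots=\eta_{k-1}(Ay_\sigma)=0,\qquad \eta_k(Ay_\sigma)=1. \tag{2}$$
By Cramer's rule, $y_{\sigma,j}\ne0$ for all $j\in\sigma$. Finally put
$$\Phi_\gamma(t)=\sum_{u\in\gamma}\frac{x^{u+t}}{\prod_j\Gamma(u_j+t_j+1)}.$$
This is the classical logarithm-free $\Gamma$-series with parameter $\beta+At$.

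**Theorem A.** *Let $A$, $\beta$ and the class $\gamma$ be arbitrary. For every $c\in\mathcal B_\gamma$ the termwise limit*
$$\phi_c=\lim_{\varepsilon\to0}\ \sum_{\sigma\in\Delta_\gamma}c(\sigma)\,\frac{\Phi_\gamma(\varepsilon y_\sigma)}{\prod_{j\in\sigma\setminus\tau}\varepsilon y_{\sigma,j}} \tag{3}$$
*exists and is independent of the $\eta_i$. The map $c\mapsto\phi_c$ is an isomorphism $\mathcal B_\gamma\to\mathcal S_\gamma$.*

*The support of $\phi_c$ is exactly $\bigcup_{c(\sigma)\ne0}\gamma_\sigma$. For every $u$ in the support,*
$$\deg r_u=\max\{|\sigma|:\sigma\supseteq\nu(u),\ c(\sigma)\ne0\}-|\nu(u)|. \tag{4}$$

To obtain a basis, list the faces in $\Delta_\gamma$ so that $v_\sigma$ weakly increases. Call $\sigma$ *free* if some balanced weight equals $1$ at $\sigma$ and vanishes on all earlier faces. For each free $\sigma$, choose such a weight $c_\sigma$ of degree $|\sigma|$. These weights are found by Gaussian elimination in the finite rational system (1).

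**Theorem B.**

1. *The series $\phi_{c_\sigma}$, for $\sigma$ free, form a basis of $\mathcal S_\gamma$. The series $\phi_{c_\sigma}$ has exponent $v_\sigma$, and its starting term has logarithmic degree $|\sigma|-|\nu(v_\sigma)|$.*
2. *For $v\in\gamma$, the starting terms of those $\phi_{c_\sigma}$ with $v_\sigma=v$ form a basis of the space of all starting terms with exponent $v$ (together with $0$).*
3. *A vector $v\in\gamma$ is an exponent if and only if there is a balanced weight $c$ of degree $|\nu(v)|$ such that $c(\nu(v))\ne0$ and $v_\sigma\succeq v$ whenever $c(\sigma)\ne0$.*

**Corollary C.**

1. *If $C\ne\mathbb R^d$, in particular if $A$ is pointed, then every term of every series solution has logarithmic degree at most $d-1$. This is sharp for every $d$.*
2. *If $A$ is homogeneous and $\operatorname{rank}H_A(\beta)=\operatorname{vol}(A)$, then for every class*
$$\sum_k\dim\mathcal B_\gamma^k\,q^k=\sum_{\sigma\in\Delta_\gamma}q^{|\sigma|}(1-q)^{d-|\sigma|}.$$

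Write $W_k=\binom{k}{\lfloor k/2\rfloor}$.

**Theorem D.** *Let $d\ge3$.*

1. *For every pointed $A$ and every $\beta$,*
$$\operatorname{rank}H_A(\beta)\le W_{d-1}\operatorname{vol}(A).$$
*The supremum of rank/vol over all such $A$ and $\beta$ is exactly $W_{d-1}$.*
2. *There is a constant $K_d$ such that, for every homogeneous $A$ and every $\beta$,*
$$\operatorname{rank}H_A(\beta)\le W_{d-2}\operatorname{vol}(A)+K_d\operatorname{vol}(A)^{1-2/d}.$$
*The coefficient $W_{d-2}$ cannot be lowered.*

The optimal constants for $d=3,4,5,6,7$ are therefore $2,3,6,10,20$. In general $W_{d-1}\sim2^d/\sqrt{2\pi d}$.

## 3. Proof of Theorem A

**Lemma 1.**

(a) *Fix $v\in\gamma$. There are $\delta,K>0$ such that $w\cdot(u-v)\ge\delta\|u-v\|-K$ for all $u\in\bigcup_{\sigma\in\Delta}\gamma_\sigma$.*

(b) *If $\sigma\notin\Delta$, there is $\ell\in L$ with $w\cdot\ell<0$ and $\ell_j\ge0$ for all $j\notin\sigma$.*

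(c) *For each facet $F$, exactly $|\det A_F|$ classes satisfy $\tau_\gamma\subseteq F$. Each of them has $F\in\Delta_\gamma$.*

*Proof.* (a) It suffices to treat $u\in\gamma_F$ for a facet $F$. We have
$$w\cdot(u-v)=\sum_{j\notin F}\bigl(w_j-z_F(a_j)\bigr)(u_j-v_j).$$
The coefficients $w_j-z_F(a_j)$ are positive. The coordinates $u_j$ with $j\notin F$ are nonnegative, and $u$ is an affine function of them. This gives the estimate.

(b) Since $Q_\sigma=\emptyset$, Farkas' lemma gives a vector of negative weight in the cone $\{\ell\in\ker_{\mathbb R}A:\ell_j\ge0\text{ for }j\notin\sigma\}$. This cone is generated by integer vectors, and one of them must have negative weight.

(c) A solution of $Au=\beta$ that is integral outside $F$ is determined by an arbitrary choice of the integers $u_j$, $j\notin F$. Two such solutions lie in the same class exactly when their sums $\sum_{j\notin F}u_ja_j$ agree in $\mathbb Z^d/\mathbb ZA_F$. Every residue occurs because $\mathbb ZA=\mathbb Z^d$. Adding a large multiple of $|\det A_F|$ to each $u_j$, $j\notin F$, preserves the class and gives an element of $\gamma_F$. ∎

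Fix $\gamma$ and write $t^\sigma=\prod_{j\in\sigma}t_j$. In the Stanley–Reisner ring $\mathbb C[t_1,\dots,t_n]/(t^\sigma:\sigma\notin\Delta)$, let $M=\bigoplus_kM_k$ be the graded ideal spanned by the monomials whose support lies in $\Delta_\gamma$.

For a linear form $\eta$ on $\mathbb C^d$, put $E_\eta=\sum_j\eta(a_j)t_j$. Let $U\subset\mathbb C[t]$ be the ideal generated by all $E_\eta$.

**Lemma 2.** *Let $Y$ be a space of linear forms that restricts onto the dual of $\operatorname{span}A_\sigma$ for every face $\sigma$ with $|\sigma|\le k$. Modulo $\sum_{\eta\in Y}E_\eta M_{k-1}$, each monomial of $M_k$ with support $\rho$ is a linear combination of the $t^\sigma$ with $\rho\subseteq\sigma\in\Delta_\gamma$ and $|\sigma|=k$.*

*Proof.* Suppose the monomial $t^p$ has $p_j\ge2$. Then $t^p/t_j$ also has support $\rho$, so it lies in $M_{k-1}$. Choose $\eta\in Y$ with $\eta(a_j)=1$ and $\eta(a_i)=0$ for $i\in\rho\setminus j$. Then
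$$t^p\equiv-\sum_{i\notin\rho}\eta(a_i)\,t_i\,t^p/t_j.$$
Each monomial on the right is zero or has support strictly containing $\rho$. Repeat until all monomials are squarefree. ∎

Taking all linear forms for $Y$ shows that $M/UM$ is spanned by the $t^\sigma$ with $\sigma\in\Delta_\gamma$. In particular it vanishes in degrees greater than $d$.

For $u\in\gamma+\mathbb Z^n$ define
$$\psi_u(t)=\frac{x^{u+t}}{t^{\nu(u)\setminus\tau}\prod_j\Gamma(u_j+t_j+1)}=x^u g_u(t)\,e^{t\cdot\log x}.$$
Here $g_u$ is a unit of $\mathbb C[[t]]$, because $1/\Gamma$ has simple zeros exactly at the nonpositive integers.

**Proposition 3.** *The map*
$$\lambda\longmapsto\sum_{u\in\gamma}\lambda\bigl(t^{\nu(u)}\psi_u\bigr),$$
*where $\lambda$ acts on the Taylor expansion in $t$, is an isomorphism $(M/UM)^*\to\mathcal S_\gamma$.*

*Proof.* Call a linear functional on $\mathbb C[t]$ *finite* if it vanishes in all large degrees. It then extends to $\mathbb C[[t]]$. For a finite functional $\lambda_u$,
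$$\lambda_u(\psi_u)=x^u\sum_{p\in\mathbb N^n}\lambda_u(g_ut^p)\frac{(\log x)^p}{p!}. \tag{5}$$
Since $g_u$ is a unit, (5) is a bijection from finite functionals onto $x^u\mathbb C[\log x]$. The logarithmic degree of (5) is the largest degree in which $\lambda_u$ is nonzero.

Thus every formal series on $\gamma$ is uniquely of the form $\phi=\sum_u\lambda_u(\psi_u)$. We translate the conditions for $\phi\in\mathcal S_\gamma$, using
$$x_j\partial_j\psi_u=(u_j+t_j)\psi_u,\qquad \partial^p\psi_u=t^{\nu(u-p)\setminus\nu(u)}\psi_{u-p}\quad(p\in\mathbb N^n).$$

*Toric equations.* Let $u,u'\in\gamma$ and $\ell=u-u'$. The vector $u''=u-\ell_+=u'-\ell_-$ satisfies $\nu(u'')=\nu(u)\cup\nu(u')$. The coefficient of $x^{u''}$ in $(\partial^{\ell_+}-\partial^{\ell_-})\phi$ therefore vanishes exactly when
$$\lambda_u\bigl(t^{\nu(u')\setminus\nu(u)}f\bigr)=\lambda_{u'}\bigl(t^{\nu(u)\setminus\nu(u')}f\bigr)\qquad\text{for all }f\in\mathbb C[t].$$
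These conditions say precisely that the rule $\lambda(t^{\nu(u)}f)=\lambda_u(f)$ is consistent on monomials. Equivalently, the rule defines a linear functional $\lambda$ on the monomial ideal $J=(t^{\nu(u)}:u\in\gamma)\subseteq\mathbb C[t]$.

*Euler equations.* These say that every $\lambda_u$ kills $U$. Equivalently, $\lambda(UJ)=0$.

*Support.* Suppose the support is bounded below. Let $t^p\in J$ have support $\sigma\notin\Delta$, and choose $u\in\gamma_\sigma$. With $\ell$ as in Lemma 1(b), we have $u+m\ell\in\gamma_\sigma$ for all $m\in\mathbb N$. For large $m$ we have $\lambda_{u+m\ell}=0$, and hence $\lambda(t^p)=0$.

Conversely, suppose $\lambda$ kills all such monomials. Then the support of $\phi$ lies in $\bigcup_{\sigma\in\Delta}\gamma_\sigma$, which is bounded below by Lemma 1(a).

The quotient of $J$ by the span of these monomials is $M$. So the elements of $\mathcal S_\gamma$ correspond to functionals on $M/UM$. Every such functional occurs, since it vanishes in degrees greater than $d$ and so gives finite $\lambda_u$. ∎

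The next lemma constructs these functionals explicitly.

**Lemma 4.** *For $c\in\mathcal B_\gamma^k$ define*
$$I_c(f)=\sum_{\sigma\in\Delta_\gamma,\ |\sigma|=k}c(\sigma)\frac{f(y_\sigma)}{\prod_{j\in\sigma}y_{\sigma,j}}\qquad(f\in M).$$
*Then:*

(i) *$I_c(t^\sigma)=c(\sigma)$ for $\sigma\in\Delta_\gamma$ with $|\sigma|=k$;*

(ii) *$I_c(E_\eta M_{k-1})=0$ for every linear form $\eta$;*

(iii) *$I_c(M_m)=0$ for $m<k$.*

*Proof.* The support of $y_\sigma$ is exactly the face $\sigma$. Hence evaluation at $y_\sigma$ is well defined on $M$, and (i) holds. For $k=0$ there is nothing more to prove, so let $k\ge1$.

Put $Y=\operatorname{span}(\eta_1,\dots,\eta_{k-1})$. By (2), $I_c$ kills $E_\eta M$ for all $\eta\in Y$. By the choice of the $\eta_i$, Lemma 2 applies to $Y$ in degree $k-1$. For (ii) it therefore suffices to show $I_c(E_\eta t^\rho)=0$ for $\rho\in\Delta_\gamma$ with $|\rho|=k-1$.

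Subtracting an element of $Y$ from $\eta$ does not change this value, so we may assume that $\eta$ vanishes on $A_\rho$. Then (i) and (1) give
$$I_c(E_\eta t^\rho)=\sum_{j\notin\rho}\eta(a_j)\,c(\rho\cup j)=0.$$

For (iii), let $f\in M_m$ with $m<k$. Since $E_{\eta_k}(y_\sigma)=1$ whenever $|\sigma|=k$, we have $I_c(f)=I_c(E_{\eta_k}^{\,k-m}f)$. This is zero by (ii). ∎

*Proof of Theorem A.* Given $\lambda\in(M/UM)^*$, put $c(\sigma)=\lambda(t^\sigma)$. If $\rho\in\Delta_\gamma$ and $\eta$ vanishes on $A_\rho$, then
$$0=\lambda(E_\eta t^\rho)=\sum_{j\notin\rho}\eta(a_j)\,c(\rho\cup j).$$
So $c$ is balanced. The map $\lambda\mapsto c$ is injective by Lemma 2.

It is also surjective. For $c\in\mathcal B_\gamma^k$, let $\lambda_c$ equal $I_c$ on $M_k$ and zero in all other degrees. By Lemma 4(i) and (ii), $\lambda_c$ lies in $(M/UM)^*$ and maps to $c$. With Proposition 3 we obtain an isomorphism
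$$\mathcal B_\gamma\to\mathcal S_\gamma,\qquad c\mapsto\sum_u\lambda_c\bigl(t^{\nu(u)}\psi_u\bigr).$$
It is independent of the $\eta_i$, because $\lambda_c$ is determined by $c$.

To identify this series with (3), we may assume $c$ has degree $k$. Let $f_m$ be the part of $t^{\nu(u)}\psi_u$ of degree $m$ in $t$, viewed in $M_m\otimes x^u\mathbb C[\log x]$. Before the limit is taken, the term of (3) indexed by $u$ is
$$\sum_\sigma c(\sigma)\frac{(t^{\nu(u)}\psi_u)(\varepsilon y_\sigma)}{\varepsilon^k\prod_{j\in\sigma}y_{\sigma,j}}=\sum_{m\ge0}\varepsilon^{m-k}I_c(f_m).$$
By Lemma 4(iii) there is no pole. The limit is $I_c(f_k)=\lambda_c(t^{\nu(u)}\psi_u)$, as required.

Finally, let $c$ be any balanced weight. By Lemma 2, $\lambda_c$ is nonzero on some degree-$m$ multiple of $t^{\nu(u)}$ if and only if $c(\sigma)\ne0$ for some $\sigma\supseteq\nu(u)$ with $|\sigma|=m$. Together with the remarks after (5), this gives the support and formula (4). ∎

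## 4. Proof of Theorem B

(1) The weights $c_\sigma$ form an echelon basis of $\mathcal B_\gamma$. By Theorem A, the exponent of $\phi_c$ is $\min\{v_\sigma:c(\sigma)\ne0\}$. For $c=c_\sigma$ this is $v_\sigma$, and (4) gives the degree of the starting term.

(2) If $\phi_c$ has exponent $v$, then $c$ vanishes on all faces with $v_\sigma\prec v$. Hence $c$ is a combination of the $c_\sigma$ with $v_\sigma\succeq v$. Only those with $v_\sigma=v$ contribute to the term at $v$. This proves spanning.

A nontrivial combination of the $c_\sigma$ with $v_\sigma=v$ is nonzero at the earliest $\sigma$ involved. Since $v\in\gamma_\sigma$, its series has a nonzero term at $v$. This proves independence.

(3) Sufficiency follows from the description of the support. Conversely, let $\phi_c$ have exponent $v$, and put $\nu=\nu(v)$. Choose $\sigma\supseteq\nu$ with $c(\sigma)\ne0$. The functional $f\mapsto\lambda_c(t^{\sigma\setminus\nu}f)$ kills $UM$, so
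$$c'(\rho)=\lambda_c(t^{\sigma\setminus\nu}t^\rho)\qquad(\rho\in\Delta_\gamma,\ |\rho|=|\nu|)$$
defines a balanced weight of degree $|\nu|$. It satisfies $c'(\nu)=c(\sigma)\ne0$. If $c'(\rho)\ne0$, then Lemma 2 gives $\sigma'\supseteq\rho$ with $c(\sigma')\ne0$. Therefore $v_\rho\succeq v_{\sigma'}\succeq v$. ∎

**Example.** Take the data of [OS2, Example 4.2]:
$$A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},\qquad\beta=(-2,-1)^T,$$
with $w$ generic and close to $(3,1,0,0)$. For the integral class, $\Delta_\gamma=\{2,3,12,23,34\}$.

The two vertices give logarithm-free solutions. In degree $2$, condition (1) leaves only the multiples of $(c(12),c(23),c(34))=(2,1,2)$. Taking the coordinate forms as $\eta_1,\eta_2$, the remaining solution in this class is
$$-\lim_{\varepsilon\to0}\frac{2\Phi_\gamma(-\varepsilon,\varepsilon,0,0)+4\Phi_\gamma(0,-\tfrac\varepsilon2,\tfrac\varepsilon2,0)+2\Phi_\gamma(0,0,-\varepsilon,\varepsilon)}{\varepsilon^2}.$$
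Its exponent is $v_{12}=(-1,-1,0,0)$. The fake exponent $v_{23}=(0,-2,-1,1)$ is not an exponent, because $c(23)\ne0$ forces $c(12)\ne0$ and $v_{12}\prec v_{23}$. This agrees with the Weyl algebra computation in [OS2].

## 5. Counting solutions

### Comparison with the holonomic rank

We use the following known theorem. Nilsson solutions are the linear combinations of series solutions of bounded logarithmic degree whose support has a least element that remains least under small changes of $w$ [DMM, Definition 2.6, Remark 2.7].

> Suppose that $A$ is homogeneous, or that $A$ is pointed and $w$ is sufficiently close to $(1,\dots,1)$. Then the space of Nilsson solutions in the generic direction $w$ has dimension $\operatorname{rank}H_A(\beta)$, and its elements converge on a common open set.

For homogeneous $A$ see [SST, §§2.4–2.5]. For pointed $A$ see [DMM, Theorem 6.4]. Our genericity implies the Gröbner genericity used there: the ideals involved are $A$-graded, so the walls of their Gröbner fans lie in hyperplanes $\ell^\perp$ with $0\ne\ell\in L$.

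Nilsson solutions clearly lie in $\mathcal S$. Conversely, let $0\ne\phi\in\mathcal S_\gamma$ have exponent $v$. By Theorem A its logarithmic degree is at most $d$. By Lemma 1(a) and genericity, $w\cdot(u-v)\ge\delta'\|u-v\|$ on its support for some $\delta'>0$. So $\phi$ is a Nilsson solution. In both cases of the quoted theorem we therefore have
$$\operatorname{rank}H_A(\beta)=\sum_\gamma\dim\mathcal B_\gamma. \tag{6}$$

Call $(\gamma,F)$ a *pair* if $F$ is a facet containing $\tau_\gamma$. In the same two cases, the simplices $\operatorname{conv}(0,A_F)$ triangulate $\operatorname{conv}(0,A)$. Lemma 1(c) then gives
$$\#\{\text{pairs}\}=\sum_F|\det A_F|=\operatorname{vol}(A). \tag{7}$$

### A shelling bound

Assume $Q_\emptyset\ne\emptyset$. We recall the usual line shelling of $\Delta$. Choose $\xi$ in the interior of $C$ such that no coordinate of any $A_F^{-1}\xi$ is zero, and put
$$R(F)=\{j\in F:(A_F^{-1}\xi)_j<0\}.$$
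For $\rho\subseteq F$ and $z\in Q_\rho$,
$$z_F(\xi)-z(\xi)=\sum_{j\in F\setminus\rho}(A_F^{-1}\xi)_j\,\bigl(w_j-z(a_j)\bigr).$$
Near $z_F$, the numbers $w_j-z(a_j)$ for $j\in F\setminus\rho$ are free nonnegative coordinates on $Q_\rho$. Hence $z_F$ maximizes $z(\xi)$ on $Q_\rho$ if and only if $R(F)\subseteq\rho$, and it is then the unique maximizer. Since $\xi\in C$, the maximum on each nonempty $Q_\rho$ is attained at a vertex. It follows that:

- the intervals $[R(F),F]=\{\sigma:R(F)\subseteq\sigma\subseteq F\}$ partition $\Delta$;
- if a facet $F'\ne F$ contains $R(F)$, then $z_{F'}(\xi)<z_F(\xi)$.

For a pair $(\gamma,F)$, let $\mu(\gamma,F)$ be the number of inclusion-minimal members of $\Delta_\gamma\cap[R(F),F]$. Define the *depth* of the pair to be $|R(F)\cup\tau_\gamma|$.

**Proposition 5.** *A balanced weight that vanishes on the minimal members of every $\Delta_\gamma\cap[R(F),F]$ is zero. Consequently*
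$$\dim\mathcal B_\gamma\le\sum_{F\supseteq\tau_\gamma}\mu(\gamma,F).$$
*A pair of depth $k$ satisfies $\mu(\gamma,F)\le W_{d-k}$.*

*Proof.* Suppose such a weight $c$ is nonzero. Choose $\sigma\in[R(F),F]$ with $c(\sigma)\ne0$ and $z_F(\xi)$ as small as possible. Then $\sigma$ is not minimal in $\Delta_\gamma\cap[R(F),F]$. Since $\Delta_\gamma$ is upward closed, this set contains $\rho=\sigma\setminus j$ for some $j\in\sigma$.

If $i\notin F$ and $\rho\cup i$ is a face, then it lies in the interval of a facet $F'\ne F$ containing $R(F)$. So $c(\rho\cup i)=0$ by the choice of $F$. Condition (1) at $\rho$ now involves only the linearly independent columns of $A_F$. It forces $c(\sigma)=0$, a contradiction.

The minimal members form an antichain of sets between $R(F)\cup\tau_\gamma$ and $F$. The last assertion is therefore Sperner's theorem. ∎

*Proof of Corollary C.* (1) By (4), logarithmic degree $d$ requires both $\emptyset\in\Delta_\gamma$ and $\mathcal B_\gamma^d\ne0$. The first condition gives $\Delta_\gamma=\Delta$. By Proposition 5, the second then requires $R(F)=F$ for some facet $F$. This puts $-\xi$ in $C$. Since $\xi$ is an interior point, $C=\mathbb R^d$.

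For sharpness, take columns $a_0,\dots,a_d$ whose relation lattice is generated by $\ell=(-d,1,\dots,1)$. Let $\beta=0$, $\gamma=L$ and $w\cdot\ell>0$. Then $\Delta_\gamma=\Delta$ consists of all sets not containing $\{1,\dots,d\}$. The weight $c(\sigma)=\prod_{j\in\sigma}\ell_j$ on sets of size $d-1$ is balanced, and (4) gives $\deg r_0=d-1$.

(2) View $M$ as a graded module over the polynomial ring in $E_{\eta_1},\dots,E_{\eta_d}$. It has $\dim\mathcal B_\gamma^k$ minimal generators in degree $k$, and its Hilbert series is
$$\sum_{\sigma\in\Delta_\gamma}\Bigl(\frac q{1-q}\Bigr)^{|\sigma|}.$$
Its rank is thus the number of facets in $\Delta_\gamma$. So $\dim\mathcal B_\gamma$ is at least that number, with equality exactly when $M$ is free. By Lemma 1(c), (6) and (7), the hypothesis forces equality for every $\gamma$. Multiplying the Hilbert series by $(1-q)^d$ gives the formula. ∎

## 6. Proof of Theorem D

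Put $V=\operatorname{vol}(A)$. For $w$ as in §5, formula (6) and Proposition 5 give
$$\operatorname{rank}H_A(\beta)\le\sum_{\text{pairs}}\mu(\gamma,F). \tag{8}$$
By (7) the sum has $V$ terms. We are free to choose $\xi$.

### The upper bound in (1)

Take $w$ generic and close to $(1,\dots,1)$, and put $W=W_{d-1}$. Since $d\ge3$,
$$W\ge2,\qquad W_d\le2W,\qquad W_{d-2}\le W-1.$$
Every pair of positive depth has $\mu\le W$. A pair of depth $0$ exists only if $\beta\in\mathbb Z^d$, so we assume this. There is then exactly one such pair $(\gamma_0,F_0)$. Here $\gamma_0=\{u\in\mathbb Z^n:Au=\beta\}$, and $F_0$ is the facet whose cone contains $\xi$. We are done whenever $\mu(\gamma_0,F_0)\le W$.

**Case 1: $\beta\notin C$.** Some facet of the cone $C$ has an inner normal $h$ with $h(\beta)<0$. Choose $\xi$ so that $d-1$ columns of $A_{F_0}$ lie in $\ker h$. Let $i$ index the remaining column.

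For each $u\in\gamma_0$ we have $\sum_ju_jh(a_j)<0$, so $\nu(u)$ contains some $j$ with $h(a_j)>0$. Hence every member of $\Delta_{\gamma_0}$ inside $F_0$ contains $i$. Sperner's theorem gives $\mu(\gamma_0,F_0)\le W$.

**Case 2: $\beta\in C$.** Choose $\xi$ so close to $\beta$ that, for every facet $F$, the inequality $(A_F^{-1}\beta)_j<0$ implies $j\in R(F)$. Extend $A_F^{-1}\beta$ by zeros to a vector $u^F\in\mathbb Q^n$, and let $\gamma^F$ be its class. Then
$$\nu(u^F)\subseteq R(F)\cup\tau_{\gamma^F}\subseteq F.$$
So $R(F)\cup\tau_{\gamma^F}$ belongs to $\Delta_{\gamma^F}$, and $\mu(\gamma^F,F)=1$.

Let $N$ be the number of facets. We have found $N$ pairs with $\mu=1$. If $(\gamma_0,F_0)$ is one of them, we are done. Otherwise the right side of (8) is at most
$$N+2W+(V-N-1)W=VW+W-N(W-1). \tag{9}$$
For $N\ge2$ this is at most $VW$.

Suppose now that $N=1$. Then (9) equals $VW+1$. If some pair other than $(\gamma^{F_0},F_0)$ has depth at least $2$, its term is at most $W-1$, and we are done. So assume that no class other than $\gamma^{F_0}$ has $\tau\subseteq F_0$ and $|\tau|\ge2$.

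For $a\in\mathbb Z^d$, let $\kappa(a)\in\mathbb Q^n$ be $A_{F_0}^{-1}a$ extended by zeros. Since $\beta-a\in\mathbb ZA$, there is a class whose elements are congruent to $\kappa(a)$ modulo $\mathbb Z^n$. Since $N=1$, we have $\operatorname{conv}(0,A)=\operatorname{conv}(0,A_{F_0})$. So for each column $a$, the entries of $\kappa(a)$ are nonnegative with sum at most $1$.

Suppose that, for some column $a$, the vector $\kappa(a)$ has at least two nonzero entries. These entries lie in $(0,1)$. The classes attached to $a$ and $-a$ then both have $|\tau|\ge2$, so both equal $\gamma^{F_0}$. Hence $2\kappa(a)$ is integral. It follows that $\kappa(a)$ has exactly two nonzero entries, and their positions form the set $\tau_{\gamma^{F_0}}$, which does not depend on $a$.

Since $d\ge3$, there is therefore an $i\in F_0$ such that every column $a$ is a multiple of $a_i$ or has $\kappa(a)_i=0$. In the basis $A_{F_0}$ the matrix $A$ is thus block diagonal, and $\gamma_0$ is a product over the two blocks.

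For $\sigma\subseteq F_0$, membership in $\Delta_{\gamma_0}$ is then the conjunction of a condition on $\sigma\cap\{i\}$ and a condition on $\sigma\setminus i$. So the minimal members either all contain $i$ or all omit $i$. Sperner's theorem gives $\mu(\gamma_0,F_0)\le W$, which finishes the proof.

### The upper bound in (2)

Let the polytope $\operatorname{conv}(a_1,\dots,a_n)$ have $f_0$ vertices. Choose one column at each vertex. Take $w$ generic, close to $0$ on these columns and close to $1$ on the others. Then $\Delta$ has $f_0$ vertices.

A pair of depth at most $1$ is determined by the face $\rho=R(F)\cup\tau_\gamma$. Indeed, $\rho$ determines $F$ because the intervals partition $\Delta$. If two solutions of $Au=\beta$ are integral outside $\rho$, their difference has coordinate sum $0$ by homogeneity. Since $|\rho|\le1$, the difference is integral. So $\rho$ also determines $\gamma$.

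There are thus at most $f_0$ pairs of depth $1$ and at most one of depth $0$. By (8),
$$\operatorname{rank}H_A(\beta)\le W_{d-2}V+W_{d-1}f_0+W_d.$$
Andrews' theorem [An] states that an $m$-dimensional lattice polytope of normalized volume $V$ has $O_m\bigl(V^{(m-1)/(m+1)}\bigr)$ vertices. Taking $m=d-1$ gives the bound.

### Optimality

Let $s\ge1$ and $k=\lceil s/2\rceil$. Choose distinct primes $p_T$, indexed by the $(k-1)$-element subsets $T$ of $\{1,\dots,s\}$. Put
$$b=\prod_Tp_T,\qquad h_i=\prod_{T\ni i}p_T\quad(1\le i\le s).$$
For $S\subseteq\{1,\dots,s\}$, the prime $p_T$ divides all $h_i$ with $i\in S$ exactly when $S\subseteq T$. Hence
$$\gcd\bigl(b,\ h_i\ (i\in S)\bigr)=1\iff|S|\ge k. \tag{10}$$

In $\mathbb Z^{s+1}$, with basis $e_0,\dots,e_s$, let $A$ have the columns
$$a_0=be_0,\qquad a_i=e_i+h_ie_0,\qquad a_{i'}=e_i\qquad(1\le i\le s).$$
This shape is modelled on the examples of [BF1]; the new feature is the divisibility pattern (10).

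The matrix $A$ is pointed, and $\mathbb ZA=\mathbb Z^{s+1}$ by (10). The polytope $\operatorname{conv}(0,A)$ is a prism over the standard $s$-simplex with vertical edges of lengths $b,h_1,\dots,h_s$. So
$$\operatorname{vol}(A)=b+\sum_ih_i.$$
The linear form equal to $1$ on $a_0,\dots,a_s$ takes the value $1-h_i/b<1$ at $a_{i'}$. Hence $F=\{0,1,\dots,s\}$ is a facet of $\Delta$ for all generic $w$ close to $(1,\dots,1)$.

Take $\beta=0$. For $m\in\mathbb Z^s$ define $u(m)\in\ker A$ by
$$u_0=\frac1b\sum_ih_im_i,\qquad u_i=-m_i,\qquad u_{i'}=m_i.$$
For each unit $r$ modulo $b$, the set
$$\gamma(r)=\Bigl\{u(m):\sum_ih_im_i\equiv r\pmod b\Bigr\}$$
is a class, and these classes are distinct. By (10), every element of $\gamma(r)$ satisfies
$$|\nu(u(m))|=1+|\operatorname{supp}m|\ge k+1.$$

For each $k$-element set $S$, (10) also provides $m\in\mathbb N^s$ supported in $S$ with $u(m)\in\gamma(r)$. Thus $\{0\}\cup S\subseteq F$ is a minimal member of $\Delta_{\gamma(r)}$. The indicator function of a minimal member is balanced, since its value at that member occurs in no equation (1). Hence $\dim\mathcal B_{\gamma(r)}\ge\binom sk=W_s$.

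Summing over the units $r$ and using (6),
$$\frac{\operatorname{rank}H_A(0)}{\operatorname{vol}(A)}\ge W_s\,\frac{\prod_T(1-1/p_T)}{1+\sum_ih_i/b}. \tag{11}$$
Let all the primes tend to infinity. Each $i$ is omitted by some $T$, so $h_i/b\to0$, and the right side tends to $W_s$. Taking $s=d-1$ proves optimality in (1).

For (2), take $s=d-2$. Let $\tilde A$ have the columns $(1,a)$ for each column $a$ of $A$, together with one more column $a_*=(1,0)$. This matrix is homogeneous of rank $d$, its columns generate $\mathbb Z^d$, and it has the same volume as $A$. Use the parameter $(\beta_0,0)$ with $\beta_0\notin\mathbb Q$. Choose $w$ generic, close to $0$ on $F\cup\{*\}$ and close to $1$ elsewhere, so that $F\cup\{*\}$ is a facet.

Extend each $u(m)$ by $u_*=\beta_0-u_0\notin\mathbb Z$. This adds $*$ to every $\nu(u(m))$ and changes nothing else in the count. So (11) holds for $\tilde A$ with this parameter. The volumes tend to infinity, and hence the coefficient $W_{d-2}$ cannot be lowered. ∎
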